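\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\def\R{\mathbb{R}}\def\eps{\varepsilon}
\def\D{\mathcal{D}}\def\W{\mathcal{W}}\def\P{\mathcal{P}}\def\N{\mathcal{N}}
\def\sE{\mathsf{E}}\def\sK{\mathsf{K}}\def\sL{\mathsf{L}}\def\sR{\mathsf{R}}
\def\sB{\mathsf{B}}\def\sN{\mathsf{N}}\def\sQ{\mathsf{Q}}\def\sG{\mathsf{G}}
\def\sr{\mathsf{r}}\def\tv{\mathsf{TV}}\def\kl{\mathsf{KL}}
\def\dd{\mathrm{d}}\def\dia{\mathrm{dia}}\def\Ber{\mathsf{Bernoulli}}

\begin{document}
\title{Exact Contraction of $\sE_\gamma$-Divergence along Markov Chains and Its Applications to Privacy}
\author{Claude}
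\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asoodeh, Diaz, and Calmon gave a two-point formula for the contraction coefficient of a Markov kernel under $\sE_\gamma$-divergence, and multiplied these coefficients to bound chains of kernels. We determine the worst-case behavior of chains with arbitrary relays. First, the largest output $\sE_\gamma$-divergence is given exactly by a scalar recursion. For identical amplitude-constrained Gaussian channels and $\gamma>1$, it decays triple exponentially. Second, we prove a Dobrushin-type formula for Gaussian differential privacy. It shows that a chain of Gaussian channels with Dobrushin coefficients $\rho_t$ is dominated by one Gaussian channel with coefficient $\prod_t\rho_t$. Hence the largest KL contraction coefficient of the chain lies between $\prod_t\rho_t^2$ and $\frac{\pi}{2}\prod_t\rho_t^2$, and both constants are optimal. Third, for every kernel and every $f$-divergence, we find the exact exponential rate of contraction along the worst chain. For KL-divergence it is $\max\{\eta_{\tv}^2,\lim_{\gamma\to\infty}\eta_\gamma\}$. As applications, we identify a cascade of $(\eps,\delta)$-locally private mechanisms that is extremal for all $f$-divergences at once, and we give optimal privacy guarantees for one-pass noisy iterative algorithms with arbitrary update rules.
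\end{abstract}

\section{Introduction}
We study the Markov chain
\begin{equation}\label{eq:chain}
X_1\to Y_1\to X_2\to\dots\to X_n\to Y_n
\end{equation}
of random vectors in $\R^d$, in which two kinds of links alternate:
\begin{enumerate}
\item $P_{Y_t|X_t}$ adds independent $\N(0,\sigma_t^2\mathbf I_d)$ noise;
\item $P_{X_{t+1}|Y_t}$, called a \emph{relay}, may be any Markov kernel, provided that $\|X_t\|^2\le dA$ almost surely for all $t\in[n]$.
\end{enumerate}
Write $\sL=P_{Y_n|X_1}$. How far apart can the output distributions $\mu\sL$ and $\nu\sL$ be when the relays are chosen to keep them apart? This question arises in multi-hop communication \cite{PW}. It also arises in the privacy analysis of noisy iterative algorithms with hidden states, where the update rules act as relays \cite{FMTT,ADC}.

The usual tool is the contraction coefficient of a kernel $\sK$ under an $f$-divergence,
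\[
\eta_f(\sK)\coloneqq\sup_{0<D_f(\mu\|\nu)<\infty}\frac{D_f(\mu\sK\|\nu\sK)}{D_f(\mu\|\nu)}.
\]
The divergence that describes differential privacy is
\[
\sE_\gamma(\mu\|\nu)\coloneqq\sup_S\,[\mu(S)-\gamma\nu(S)]-(1-\gamma)^+,\qquad\gamma>0,
\]
and its contraction coefficient is denoted by $\eta_\gamma$. The main theorem of Asoodeh, Diaz, and Calmon \cite[Theorem 2]{ADC} extends Dobrushin's formula \cite{Dob}, which is the case $\gamma=1$, to
\begin{equation}\label{eq:twopoint}
\eta_\gamma(\sK)=\sup_{x,x'}\sE_\gamma\big(\sK(\cdot|x)\,\|\,\sK(\cdot|x')\big),\qquad\gamma\ge1.
\end{equation}
Let $\sQ$ be the standard Gaussian tail function and put
\[
\theta_\gamma(r)\coloneqq\sE_\gamma\big(\N(r,1)\|\N(0,1)\big)=\sQ\Big(\frac{\log\gamma}{r}-\frac r2\Big)-\gamma\sQ\Big(\frac{\log\gamma}{r}+\frac r2\Big),\qquad \gamma\geq 1.
\]
With $r_t\coloneqq2\sqrt{dA}/\sigma_t$, formula \eqref{eq:twopoint} gives the bound\footnote{This is \cite[Theorem 1]{ADC}. The argument of $\theta_\gamma$ is printed there as $2dA/\sigma_t$; we use the diameter of the ball, as in \cite[Proposition 1]{ADC}. The chain in \cite{ADC} ends with one more relay. This changes nothing, because a relay cannot increase a divergence and an injective relay preserves it.}
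\begin{equation}\label{eq:linear}
\sE_\gamma(\mu\sL\|\nu\sL)\le\sE_\gamma(\mu\|\nu)\prod_{t=1}^n\theta_\gamma(r_t).
\end{equation}

Although \eqref{eq:twopoint} is an identity, products of contraction coefficients can be far from the truth. Our results replace such products by sharp statements. For the chain \eqref{eq:chain} they read as follows.

\begin{theorem}\label{thm:gauss}
Let $\rho_t\coloneqq\theta_1(r_t)=1-2\sQ(r_t/2)$.
\begin{enumerate}
\item[(i)] Let $\gamma\ge1$ and $\tau_0\in(0,1]$. The supremum of $\sE_\gamma(\mu\sL\|\nu\sL)$ over all relays and all inputs with $\sE_\gamma(\mu\|\nu)\le\tau_0$ equals $\tau_n$, where
\[
\tau_t=\tau_{t-1}\,\theta_{1+(\gamma-1)/\tau_{t-1}}(r_t).
\]
If $\gamma>1$ and $r_t=r$ for all $t$, then there is $c=c(\gamma,\tau_0,r)>0$ such that
\[
\log(1/\tau_n)=(2r^2+o(1))\exp(c\,2^n),\qquad n\to\infty.
\]
\item[(ii)] Define $r_*$ by $\theta_1(r_*)=\prod_{t=1}^n\rho_t$. For all relays and all inputs,
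\[
\sE_\gamma(\mu\sL\|\nu\sL)\le\theta_\gamma(r_*)\qquad\text{for every }\gamma\ge1,
\]
and $r_*$ cannot be replaced by a smaller number.
\item[(iii)] With the supremum taken over all relays,
\[
\prod_{t=1}^n\rho_t^2\le\sup\eta_\kl(\sL)\le\frac\pi2\prod_{t=1}^n\rho_t^2.
\]
Neither of the universal constants $1$ and $\pi/2$ can be improved.
\end{enumerate}
\end{theorem}

By (i), for fixed $\gamma>1$ the divergence falls below $\delta$ after $\log_2\log\log(1/\delta)+O(1)$ links, whereas \eqref{eq:linear} asks for order $\log(1/\delta)$ links. For $r=\gamma=2$, $\tau_0=1$ and $n=8$, the bound \eqref{eq:linear} is about $10^{-2}$, while $\tau_8<10^{-24}$. Part (iii) squares the estimate $\prod_t\rho_t$ of Polyanskiy and Wu \cite[Section 1.2]{PW}, up to the factor $\pi/2$. Multiplying the exact KL coefficients of the links gives about $(\pi/2)^n\prod_t\rho_t^2$ at low signal-to-noise ratio. Part (iii) shows that the factor $\pi/2$ is paid only once.

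\subsection{Main Contributions}
\noindent\textbf{Exact contraction along chains:} Theorem~\ref{thm:exact} computes the largest output $\sE_\gamma$-divergence of any chain of kernels, for every input pair. Its upper bound is obtained by iterating an inequality of Balle et al.\ \cite{BBGG}. We show that the iteration loses nothing, because relays that forward one bit attain it.

\noindent\textbf{A Dobrushin-type formula for Gaussian differential privacy:} Let $\sr(\mu,\nu)$ be the Gaussian differential privacy (GDP) parameter of a pair \cite{DRS}, and let $\sG=\theta_1(\sr)$. Theorem~\ref{thm:gdp} states that every Markov kernel satisfies
\[
\sG(\mu\sK,\nu\sK)\le\sG(\mu,\nu)\,\sup_{x,x'}\sG\big(\sK(\cdot|x),\sK(\cdot|x')\big).
\]
Thus the Gaussian family is stable under cascading, and one number controls all values of $\gamma$. The proof rests on a new inequality for $\theta_\gamma$, whose Laplace analogue is false.

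\noindent\textbf{The rate of contraction of every $f$-divergence:} Theorem~\ref{thm:rate} shows that the worst chain of copies of an arbitrary kernel $\sK$ contracts $D_f$ at the exact rate
\[
\max\Big\{\eta_\tv(\sK)^{p_f},\ \lim_{\gamma\to\infty}\eta_\gamma(\sK)\Big\},
\]
where $p_f$ measures the flatness of $f$ at $1$. No smoothness of $f$ and no regularity of $\sK$ is assumed.

\noindent\textbf{Local and central differential privacy:} Theorem~\ref{thm:ldp} exhibits one cascade of $(\eps,\delta)$-locally differentially private (LDP) mechanisms that is more informative than all others of the same length. This gives the exact worst-case contraction of every $f$-divergence, for every length. Theorem~\ref{thm:online} replaces the guarantee of \cite[Theorem 5]{ADC} for iterative algorithms by an optimal one.

\subsection{Additional Related Work}
The closest earlier result is the nonlinear inequality
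\begin{equation}\label{eq:balle}
\sE_\gamma(\mu\sK\|\nu\sK)\le\tau\,\eta_{1+(\gamma-1)/\tau}(\sK),\qquad\tau=\sE_\gamma(\mu\|\nu),
\end{equation}
of Balle, Barthe, Gaboardi, and Geumlek \cite[Theorem 1(2)]{BBGG}. Zamanlooy et al.\ \cite{ZADC} studied the resulting contraction curves for pure LDP. Nuradha, George, and Hirche \cite{NGH1,NGH2} extended these bounds to $\delta>0$, to quantum channels and to compositions, and proved one-step tightness in several regimes. They also bounded output $f$-divergences and asked about tightness when $\delta>0$. Contraction curves for total variation originate in \cite{PW}. For finite alphabets, \eqref{eq:twopoint} goes back to \cite{CKZ}, as pointed out in \cite{NGH2}.

Theorem~\ref{thm:gdp} has the same shape as Birkhoff's contraction theorem for the Hilbert metric \cite{Bir}, in the hyperbolic-tangent form given by Cohen and Fausti \cite{CF}. Their argument uses the projective structure of that metric. Ours is a comparison of flows. To our knowledge the Gaussian statement is new.

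Niesen, Fragouli, and Tuninetti \cite{NFT} proved that the capacity of a cascade with finite-length relays converges exponentially fast to a zero-error rate. Theorem~\ref{thm:rate} gives the exact exponent when that rate is zero. If all likelihood ratios are bounded, the exponent $\eta_\tv^2$ also follows from an inequality of the type $D_\kl(\mu\sK\|\nu\sK)\le C_\sK\tv(\mu,\nu)^2$, as in \cite{DJW}. That argument gives neither the general formula nor a universal constant. Ordentlich and Polyanskiy \cite{OP} reduced $\eta_f$ to binary inputs, and we use their idea in Lemma~\ref{lem:compare}.

For $n=1$, the extremal mechanism in Theorem~\ref{thm:ldp} is that of Kairouz, Oh, and Viswanath \cite{KOV}. The sharp one-step KL coefficient for $\delta=0$ is in \cite{AZ}. Convergent hidden-state guarantees for non-convex losses were obtained in \cite{AD,CL}.

\subsection{Paper Organization}
Section~\ref{sec:main} states the contraction results. Sections~\ref{sec:ldp} and~\ref{sec:online} apply them to local privacy and to iterative algorithms. The proofs are in the Appendix.

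\subsection{Notation}
All spaces are Borel subsets of Euclidean spaces, and logarithms are natural. For a kernel $\sK:\D\to\P(\W)$ we write $\sK_x=\sK(\cdot|x)$. Products of kernels are read from left to right. A \emph{chain} of $\sK_1,\dots,\sK_n$ is a kernel
\[
\sL=\sK_1\sR_1\sK_2\cdots\sR_{n-1}\sK_n,
\]
where the relays $\sR_t$ are arbitrary kernels between the appropriate spaces. We write $\varphi$ for the standard Gaussian density and set $\theta_\gamma(0)=0$ and $\theta_\gamma(\infty)=1$. A binary symmetric channel (BSC) with \emph{correlation} $w$ has crossover probability $(1-w)/2$. Its KL contraction coefficient is $w^2$, and this value is approached by inputs close to the uniform distribution \cite{AG}.

The function $f:(0,\infty)\to\R$ is always convex and not affine, with $f(1)=0$. We set $D_f(\mu\|\nu)=\int qf(p/q)$, where $p,q$ are densities and the usual conventions apply when $pq=0$. If $f''$ denotes the second derivative of $f$ as a measure, then (see \cite{CKZ,LV} and \cite[Appendix A]{ADC})
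\begin{equation}\label{eq:integral}
D_f(\mu\|\nu)=\int_{(0,\infty)}\sE_\gamma(\mu\|\nu)\,f''(\dd\gamma),\qquad
\sE_\gamma(\mu\|\nu)=\gamma\sE_{1/\gamma}(\nu\|\mu).
\end{equation}
The second identity reduces statements about $\gamma<1$ to statements about $\gamma>1$.

\section{Contraction of Chains of Markov Kernels under $\sE_\gamma$-Divergence}\label{sec:main}
For $\gamma\ge1$ and a kernel $\sK$, let
\[
F_{\gamma,\sK}(\tau)\coloneqq\tau\,\eta_{1+(\gamma-1)/\tau}(\sK)\quad\text{for }\tau\in(0,1],\qquad F_{\gamma,\sK}(0)\coloneqq0.
\]

\begin{theorem}\label{thm:exact}
Let $\gamma\ge1$, let $\mu,\nu$ be probability measures on a common space, and let $\sK_1,\dots,\sK_n$ be Markov kernels. Then
\[
\sup\sE_\gamma(\mu\sR_0\sL\|\nu\sR_0\sL)=F_{\gamma,\sK_n}\circ\dots\circ F_{\gamma,\sK_1}\big(\sE_\gamma(\mu\|\nu)\big),
\]
where the supremum is over all initial relays $\sR_0$ and all chains $\sL$ of $\sK_1,\dots,\sK_n$. Deterministic relays with two values suffice. Consequently, the supremum of $\sE_\gamma(\mu\sL\|\nu\sL)$ over all chains and all inputs with $\sE_\gamma(\mu\|\nu)\le\tau$ is $F_{\gamma,\sK_n}\circ\dots\circ F_{\gamma,\sK_1}(\tau)$.
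\end{theorem}

The proof is in Appendix~\ref{app:exact}. Since $F_{\gamma,\sK}(\tau)\le\tau\eta_\gamma(\sK)$, the theorem contains the product bound. The gain comes from the subscript $1+(\gamma-1)/\tau$, which grows as the divergence shrinks. The optimal relays depend on $\gamma$, so integrating over $\gamma$ gives in general only an upper bound for $D_f$. The next two subsections extract sharp information from this bound.

\subsection{Gaussian Differential Privacy and the Amplitude-Constrained Gaussian Kernel}
\begin{definition}
Let $\sr(\mu,\nu)$ be the smallest $r\in[0,\infty]$ such that
\[
\max\{\sE_\gamma(\mu\|\nu),\sE_\gamma(\nu\|\mu)\}\le\theta_\gamma(r)\qquad\text{for all }\gamma\ge1.
\]
Put $\sG(\mu,\nu)\coloneqq\theta_1(\sr(\mu,\nu))$ and $\sG(\sK)\coloneqq\sup_{x,x'}\sG(\sK_x,\sK_{x'})$.
\end{definition}

A mechanism is $r$-GDP exactly when $\sr\le r$ for its outputs on all neighboring inputs \cite[Corollary 2.13]{DRS}. For the Gaussian kernel $\sK_x=\N(x,\sigma^2\mathbf I_d)$, $x\in\D$, formula \eqref{eq:twopoint} gives $\eta_\gamma(\sK)=\theta_\gamma(\dia(\D)/\sigma)$ \cite[Proposition 1]{ADC}. Hence $\sG(\sK)=\eta_\tv(\sK)$ for this kernel.

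The following inequality, proved in Appendix~\ref{app:key}, is the main technical step.

\begin{lemma}\label{lem:key}
Let $r_1,r_2\in(0,\infty)$, and define $r$ by $\theta_1(r)=\theta_1(r_1)\theta_1(r_2)$. For every $\gamma\ge1$,
\[
\theta_\gamma(r_1)\,\theta_{1+(\gamma-1)/\theta_\gamma(r_1)}(r_2)\le\theta_\gamma(r).
\]
\end{lemma}

\begin{theorem}\label{thm:gdp}
For every Markov kernel $\sK$ and all $\mu,\nu$,
\[
\sG(\mu\sK,\nu\sK)\le\sG(\sK)\,\sG(\mu,\nu),
\]
and $\sG(\sK)$ is the smallest constant with this property. Moreover, $\sr(\mu\sK,\nu\sK)\le\sG(\sK)\,\sr(\mu,\nu)$ whenever $\sr(\mu,\nu)<\infty$.
\end{theorem}

The proof is in Appendix~\ref{app:gdp}. To pass to other divergences we use a comparison lemma, proved in Appendix~\ref{app:compare}.

\begin{lemma}\label{lem:compare}
Let $\sB$ be a kernel with inputs $\pm$ such that, for all $\gamma\geq1$,
\[
\eta_\gamma(\sL)\le\sE_\gamma(\sB_+\|\sB_-)=\sE_\gamma(\sB_-\|\sB_+).
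\]
Then for all $x,x'$ there is a kernel $\mathsf T$ with $(\sL_x,\sL_{x'})=(\sB_+\mathsf T,\sB_-\mathsf T)$. Furthermore, $\eta_f(\sL)\le\eta_f(\sB)$ for every $f$.
\end{lemma}

Let $\sN_r$ be the binary-input kernel with output laws $\N(\pm r/2,1)$.

\begin{corollary}\label{cor:dom}
Let $\sL$ be a chain of arbitrary kernels $\sK_1,\dots,\sK_n$. Suppose that $\prod_t\sG(\sK_t)<1$, and define $r_*$ by $\theta_1(r_*)=\prod_t\sG(\sK_t)$. Then $\eta_f(\sL)\le\eta_f(\sN_{r_*})$ for every $f$, and
\[
\eta_\kl(\sL)\le1-e^{-r_*^2/4}\le\frac\pi2\prod_{t=1}^n\sG(\sK_t)^2.
\]
The mutual information between the input and the output of $\sL$ is at most $r_*^2/2$.
\end{corollary}

Corollary~\ref{cor:dom} and Theorem~\ref{thm:gauss} are proved in Appendix~\ref{app:gauss}. For the chain \eqref{eq:chain}, forwarding the sign of one coordinate produces a BSC with correlation $\rho_*=\prod_t\rho_t$. For every $f$, the largest value of $\eta_f(\sL)$ therefore lies between the coefficients of two binary-input channels with the same Dobrushin coefficient: this BSC and $\sN_{r_*}$. Likewise, the largest value of $I(X_1;Y_n)$ lies between $\rho_*^2/2$ and $r_*^2/2$, in every dimension, and $r_*^2/2\sim\pi\rho_*^2$ as $\rho_*\to0$. We do not determine where in these intervals the optimum lies for given $n$ and $\sigma_t$.

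\begin{remark}
Lemma~\ref{lem:key} fails for Laplace noise. Two translates of a Laplace law at total variation distance $\rho$ have $\sE_\gamma=(1-(1-\rho)\sqrt\gamma)^+$ for $\gamma\ge1$. For $\rho=1/4$ this vanishes at $\gamma=16/9$. At the same $\gamma$, Theorem~\ref{thm:exact} shows that a chain of two Laplace kernels with $\rho=1/2$ reaches $\frac13\big(1-\frac12\sqrt{10/3}\big)>0$.
\end{remark}

\subsection{The Rate of Contraction of General $f$-Divergences}
Let $\eta_f^{(n)}(\sK)$ be the supremum of $\eta_f(\sL)$ over all chains $\sL$ of $n$ copies of $\sK$, and let
\[
\eta_\infty(\sK)\coloneqq\lim_{\gamma\to\infty}\eta_\gamma(\sK).
\]
For finite alphabets, $\eta_\infty(\sK)$ is the largest probability, under some input $x$, of the set of outputs that are impossible under some other input $x'$.

\begin{definition}
Let $g(s)\coloneqq f(1+s)+f(1-s)$. For $\lambda\in(0,1]$, let $M_f(\lambda)$ be the smallest $M\ge0$ such that $g(\lambda s)\le Mg(s)$ for all $s\in(0,\frac12]$. The \emph{order} of $f$ is
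\[
p_f\coloneqq\lim_{\lambda\downarrow0}\frac{\log M_f(\lambda)}{\log\lambda}\in[1,\infty].
\]
\end{definition}

The limit exists by Fekete's lemma, since $M_f$ is monotone and submultiplicative. It is at least $1$ because convexity gives $M_f(\lambda)\le\lambda$. We have $p_f=2$ whenever $f$ is twice differentiable at $1$ with $f''(1)>0$. This covers KL, $\chi^2$ and squared Hellinger divergences. We also have $p_f=p$ for $f(z)=|z-1|^p$, and $p_f=\infty$ for $\sE_\gamma$ with $\gamma\ne1$. We read $z^\infty$ as $0$ for $z<1$ and as $1$ for $z=1$.

\begin{theorem}\label{thm:rate}
For every Markov kernel $\sK$ and every $f$,
\begin{equation}\label{eq:rate}
\lim_{n\to\infty}\eta_f^{(n)}(\sK)^{1/n}=\inf_{n\ge1}\eta_f^{(n)}(\sK)^{1/n}=\max\big\{\eta_\tv(\sK)^{p_f},\ \eta_\infty(\sK)\big\}.
\end{equation}
If the alphabets of $\sK$ are finite, then both $\eta_\kl^{(n)}(\sK)$ and the largest capacity of a chain of $n$ copies of $\sK$ are
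\[
\Theta\big(\max\{\eta_\tv(\sK)^2,\eta_\infty(\sK)\}^n\big),
\]
with constants that depend only on $\sK$.
\end{theorem}

The proof is in Appendix~\ref{app:rate}. The two terms in \eqref{eq:rate} correspond to two ways of forwarding a bit. The relays can make the most accurate decision at every link, or they can raise an alarm only when it is almost certainly right. No other strategy has a better exponent. In particular, the one-step coefficient $\eta_\kl(\sK)$ does not appear in the answer.

\section{Cascades of LDP Mechanisms}\label{sec:ldp}
A kernel $\sK$ is $(\eps,\delta)$-LDP if $\sK(S|x)\le e^\eps\sK(S|x')+\delta$ for all $x,x',S$. Pre-processing preserves this property, so relays can be absorbed into the mechanisms. Put
\[
\beta\coloneqq\tanh(\eps/2),\qquad\rho\coloneqq\delta+(1-\delta)\beta.
\]
We define a kernel $\sB^{(n)}$ with input $\pm1$ as follows. Draw $J\in\{0,\dots,n\}$ with $\Pr(J\ge j)=\delta^j$. Send the input through a BSC with correlation $\beta\rho^{n-1-J}$ if $J<n$, and leave it unchanged if $J=n$. Release the result together with $J$.

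\begin{theorem}\label{thm:ldp}
The kernel $\sB^{(n)}$ is a product of $n$ $(\eps,\delta)$-LDP kernels. If $\sL$ is any such product and $x,x'$ are inputs, then $(\sL_x,\sL_{x'})=(\sB^{(n)}_+\mathsf T,\sB^{(n)}_-\mathsf T)$ for some kernel $\mathsf T$. Moreover, $\max_\sL\eta_f(\sL)=\eta_f(\sB^{(n)})$ for every $f$. In particular, for $\gamma\ge1$,
\begin{align}
\max_\sL\eta_\gamma(\sL)&=\max_{0\le j\le n}\delta^j\Big[\rho^{n-j}-\frac{\gamma-1}2\big(1-\rho^{n-j}\big)\Big],\label{eq:ldpgamma}\\
\max_\sL\eta_\kl(\sL)&=\delta^n+(1-\delta)\beta^2\sum_{j=0}^{n-1}\delta^j\rho^{2(n-1-j)}.\label{eq:ldpkl}
\end{align}
\end{theorem}

The proof is in Appendix~\ref{app:ldp}. The extremal cascade repeats one kernel $\sK^\star$ on $\{\pm1\}\times\{0,1,2,\dots\}$. On input $(b,j)$, it outputs $(b,j+1)$ with probability $\delta$. Otherwise it outputs $(b',0)$, where $b'$ is $b$ sent through a BSC with correlation $\beta$.

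\begin{example}
Take $\eps=\log2$ and $\delta=1/4$, so that $\beta=1/3$ and $\rho=1/2$. The one-step estimate $\eta_f\le1-(1-\delta)e^{-\eps}$ of \cite{ADC} bounds $\eta_\kl(\sL)$ by $(5/8)^n$. The best possible one-step estimate gives $3^{-n}$. By \eqref{eq:ldpkl}, the exact maximum is $(1+n/3)4^{-n}$. Since $\eta_\tv(\sK^\star)^2=\eta_\infty(\sK^\star)=1/4$, the last assertion of Theorem~\ref{thm:rate} fails for countable alphabets.
\end{example}

\section{Differentially Private Online Learning}\label{sec:online}
As in \cite{ADC}, let $\W\subset\R^d$ be closed and convex, and consider the iteration
\[
W_{t+1}=\Pi_\W\big(\Psi_t(W_t)+\sigma_tZ_t\big),\qquad t\in[n].
\]
Here $\Pi_\W$ is the projection onto $\W$, the $Z_t$ are independent $\N(0,\mathbf I_d)$ vectors, and only $W_{n+1}$ is released. We compare two runs with the same initial distribution and with measurable update rules $\Psi_t$ and $\Psi'_t$. We assume only that
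\[
\sup_{w\in\W}\|\Psi_t(w)-\Psi_t'(w)\|\le\psi_t,\qquad\dia(\Psi_t(\W))\le D_t,
\]
where $0<D_t<\infty$. Let $\mu_{n+1}$ and $\mu'_{n+1}$ be the two output distributions.

\begin{theorem}\label{thm:online}
\begin{enumerate}
\item[(i)] Suppose that $\psi_i>0$ and $\psi_t=0$ for $t\ne i$. For $\eps\ge0$, let $\delta_i=\theta_{e^\eps}(\psi_i/\sigma_i)$ and $\delta_t=\delta_{t-1}\theta_{1+(e^\eps-1)/\delta_{t-1}}(D_t/\sigma_t)$ for $t>i$. Then
\[
\sE_{e^\eps}(\mu_{n+1}\|\mu'_{n+1})\le\delta_n,\qquad
\sG(\mu_{n+1},\mu'_{n+1})\le\theta_1\Big(\frac{\psi_i}{\sigma_i}\Big)\prod_{t=i+1}^n\theta_1\Big(\frac{D_t}{\sigma_t}\Big).
\]
Each bound is attained for $\W=\R^d$ and suitable update rules.
\item[(ii)] For arbitrary $\psi_1,\dots,\psi_n$,
\[
\sr(\mu_{n+1},\mu'_{n+1})\le\sum_{i=1}^n\frac{\psi_i}{\sigma_i}\prod_{t=i+1}^n\theta_1\Big(\frac{D_t}{\sigma_t}\Big).
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:online}. Part (i) is the setting of \cite[Theorem 5]{ADC}, where the guarantee is $\theta_{e^\eps}(\psi_i/\sigma_i)\prod_{t>i}\theta_{e^\eps}(D_t/\sigma_t)$. For $\eps>0$ and $i<n$, the number $\delta_n$ is strictly smaller. With constant parameters it decays triple exponentially in $n-i$.

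Part (ii) covers algorithms that use the same record many times. With constant parameters it gives $r$-GDP with $r=\psi/\big(2\sigma\sQ(D/2\sigma)\big)$ for any number of iterations, with no convexity or smoothness assumption. We do not claim that part (ii) is sharp.

{\small
\begin{thebibliography}{99}
\bibitem{PW} Y. Polyanskiy and Y. Wu, ``Dissipation of information in channels with input constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016. arXiv:1405.3629.
\bibitem{FMTT} V. Feldman, I. Mironov, K. Talwar, and A. Thakurta, ``Privacy amplification by iteration,'' in \emph{Proc. FOCS}, 2018.
\bibitem{ADC} S. Asoodeh, M. Diaz, and F. P. Calmon, ``Contraction of $\sE_\gamma$-divergence and its applications to privacy,'' arXiv:2012.11035, 2020.
\bibitem{Dob} R. L. Dobrushin, ``Central limit theorem for nonstationary Markov chains. I,'' \emph{Theory Probab. Appl.}, vol.~1, 1956.
\bibitem{BBGG} B. Balle, G. Barthe, M. Gaboardi, and J. Geumlek, ``Privacy amplification by mixing and diffusion mechanisms,'' in \emph{Proc. NeurIPS}, 2019. arXiv:1905.12264.
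\bibitem{DRS} J. Dong, A. Roth, and W. J. Su, ``Gaussian differential privacy,'' \emph{J. R. Stat. Soc. B}, vol.~84, 2022. Numbering as in arXiv:1905.02383.
\bibitem{ZADC} B. Zamanlooy, S. Asoodeh, M. Diaz, and F. P. Calmon, ``$\sE_\gamma$-mixing time,'' in \emph{Proc. ISIT}, 2024.
\bibitem{NGH1} T. Nuradha, I. George, and C. Hirche, ``Non-linear strong data-processing for quantum hockey-stick divergences,'' arXiv:2512.16778, 2025.
\bibitem{NGH2} T. Nuradha, I. George, and C. Hirche, ``Information contraction under $(\eps,\delta)$-differentially private mechanisms,'' arXiv:2601.16845, 2026.
\bibitem{CKZ} J. E. Cohen, J. H. B. Kemperman, and G. Zb\u{a}ganu, \emph{Comparisons of Stochastic Matrices}. Birkh\"auser, 1998.
\bibitem{Bir} G. Birkhoff, ``Extensions of Jentzsch's theorem,'' \emph{Trans. Amer. Math. Soc.}, vol.~85, 1957.
\bibitem{CF} S. N. Cohen and E. Fausti, ``Hyperbolic contractivity and the Hilbert metric on probability measures,'' arXiv:2309.02413, 2023.
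\bibitem{NFT} U. Niesen, C. Fragouli, and D. Tuninetti, ``On capacity of line networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, 2007.
\bibitem{DJW} J. C. Duchi, M. I. Jordan, and M. J. Wainwright, ``Local privacy and statistical minimax rates,'' in \emph{Proc. FOCS}, 2013.
\bibitem{OP} O. Ordentlich and Y. Polyanskiy, ``Strong data processing constant is achieved by binary inputs,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, 2022. arXiv:2010.01987.
\bibitem{KOV} P. Kairouz, S. Oh, and P. Viswanath, ``The composition theorem for differential privacy,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.
\bibitem{AZ} S. Asoodeh and H. Zhang, ``Contraction of locally differentially private mechanisms,'' \emph{IEEE J. Sel. Areas Inf. Theory}, vol.~5, 2024.
\bibitem{AD} S. Asoodeh and M. Diaz, ``Privacy loss of noisy stochastic gradient descent might converge even for non-convex losses,'' arXiv:2305.09903, 2023.
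\bibitem{CL} E. Chien and P. Li, ``Convergent privacy loss of noisy-SGD without convexity and smoothness,'' arXiv:2410.01068, 2024.
\bibitem{AG} R. Ahlswede and P. G\'acs, ``Spreading of sets in product spaces and hypercontraction of the Markov operator,'' \emph{Ann. Probab.}, vol.~4, 1976.
\bibitem{LV} F. Liese and I. Vajda, ``On divergences and informations in statistics and information theory,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.
\bibitem{Bla} D. Blackwell, ``Equivalent comparisons of experiments,'' \emph{Ann. Math. Statist.}, vol.~24, 1953.
\end{thebibliography}}

\appendix
\subsection{Proof of Theorem~\ref{thm:exact}}\label{app:exact}
Put $s=\gamma-1$. By \eqref{eq:twopoint}, for all $\tau\in[0,1]$,
\begin{equation}\label{eq:Fvar}
F_{\gamma,\sK}(\tau)=\sup_{x,x',S}\big[\tau\sK(S|x)-(\tau+s)\sK(S|x')\big].
\end{equation}
Triples with $\sK(S|x)<\sK(S|x')$ do no better than $S=\emptyset$ and can be dropped. The remaining brackets are affine in $\tau$ with slopes in $[0,1]$. Hence $F_{\gamma,\sK}$ is non-decreasing and $1$-Lipschitz.

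Let $\tau=\sE_\gamma(\mu\|\nu)$ and $\phi=\mu-\gamma\nu$. The positive and negative parts of $\phi$ have masses $\tau$ and $\tau+s$. For every relay $\sR$ and every event $S$,
\[
(\phi\sR\sK)(S)\le\tau\sup_x\sK(S|x)-(\tau+s)\inf_{x'}\sK(S|x')\le F_{\gamma,\sK}(\tau).
\]
This is \eqref{eq:balle}. Conversely, take a Hahn decomposition for $\phi$. Let $\sR$ send the positive set to $x$ and the negative set to $x'$. Then $\phi\sR\sK=\tau\sK_x-(\tau+s)\sK_{x'}$. Taking the supremum over $x,x',S$ and using \eqref{eq:Fvar} proves the case $n=1$.

We now use induction. Let $\tau_n$ denote the claimed value. The upper bound follows from the case $n=1$ and the monotonicity of $F_{\gamma,\sK_n}$. For the lower bound, fix $\xi>0$ and choose two-valued relays for which the divergence after $\sK_{n-1}$ is at least $\tau_{n-1}-\xi$. Apply the case $n=1$ to the resulting pair. By the Lipschitz property, a further two-valued relay gives a divergence of at least $\tau_n-2\xi$.

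For the last assertion, the upper bound again follows from monotonicity. For the lower bound, apply the first assertion to $\Ber(\tau)$ and $\Ber(0)$, whose divergence is $\tau$, and absorb $\sR_0$ into the inputs.\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:key}}\label{app:key}
The case $\gamma=1$ is an equality. For $r,u>0$, define
\[
U_r(u)\coloneqq\frac{u}{\theta_{1+u}(r)}.
\]
This function is smooth in $(r,u)$. For fixed $r$ it is a bijection of $(0,\infty)$ with positive derivative, and $U_r(u)\ge u$. With $u=\gamma-1$, the lemma says that
\begin{equation}\label{eq:goal}
U_r(u)\le U_{r_2}(U_{r_1}(u)).
\end{equation}
We view $U_r$ as a flow in the time $\lambda=-\log\theta_1(r)$, and show that its velocity at each fixed position decreases with time.

\emph{Step 1: the velocity.} For $\gamma>1$, write
\[
h=\frac r2,\qquad y=\frac12\log\gamma,\qquad x=\frac yh,\qquad\theta=\theta_\gamma(r)=\sQ(x-h)-\gamma\sQ(x+h).
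\]
Since $\gamma\varphi(x+h)=\varphi(x-h)$, we have
\begin{equation}\label{eq:deriv}
\partial_r\theta=\varphi(x-h)=\varphi(h)e^{y-x^2/2},\qquad\partial_\gamma\theta=-\sQ(x+h).
\end{equation}
Let $v=U_r(\gamma-1)=(\gamma-1)/\theta$. We have $\dd r/\dd\lambda=-\theta_1(r)/\varphi(h)$ and $\gamma-1=2e^y\sinh y$. So, at fixed $\gamma$,
\begin{equation}\label{eq:velocity}
\partial_\lambda v=\frac{v\,\theta_1(r)e^{y-x^2/2}}{\theta}=\frac{v^2}2B(v,r),\qquad
B(v,r)\coloneqq\frac{\theta_1(r)\,e^{-x^2/2}}{\sinh y}.
\end{equation}
In the definition of $B$, the numbers $x$ and $y$ are determined by $(v,r)$ through $\gamma=1+U_r^{-1}(v)$.

\emph{Step 2: $B(v,r)$ is increasing in $r$.} Fix $v$. By \eqref{eq:deriv},
\[
\partial_\gamma\log U_r=\frac{\sQ(x-h)-\sQ(x+h)}{(\gamma-1)\theta},\qquad
\partial_r\log U_r=-\frac{\varphi(x-h)}\theta.
\]
Put $k(z)=e^{(h^2-z^2)/2}$ and $J=\int_0^hk(z)\cosh(xz)\,\dd z$. Then
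\[
\sQ(x-h)-\sQ(x+h)=\int_{-h}^h\varphi(x+z)\,\dd z=2\varphi(h)e^{-x^2/2}J.
\]
Along the level curve $U_r(\gamma-1)=v$, it follows that
\[
\frac{\dd y}{\dd h}=\frac1\gamma\frac{\dd\gamma}{\dd r}
=\frac{(1-\gamma^{-1})\varphi(x-h)}{\sQ(x-h)-\sQ(x+h)}=\frac{\sinh y}J,\qquad
\frac{\dd x}{\dd h}=\frac1h\Big(\frac{\sinh y}J-x\Big).
\]
Let $m_j=\int_0^hk(z)z^{2j}\,\dd z$. Since $\theta_1(2h)=2\varphi(h)m_0$ has derivative $2\varphi(h)$ in $h$, we have $\frac{\dd}{\dd h}\log\theta_1(2h)=1/m_0$. Therefore
\[
J\,\frac{\dd\log B}{\dd h}=\Big(\frac1{m_0}+\frac{x^2}h\Big)J-\cosh(hx)-\frac xh\sinh(hx).
\]
Expand the right side in powers of $x$, using $J=\sum_{j\ge0}m_jx^{2j}/(2j)!$. The constant term vanishes. For $j\ge1$, the coefficient of $x^{2j}/(2j)!$ is
\[
c_j=\frac{m_j}{m_0}+\frac{2j(2j-1)m_{j-1}}h-h^{2j}-2jh^{2j-2}.
\]
Integration by parts, with $k'=-zk$ and $k(h)=1$, gives
\begin{equation}\label{eq:parts}
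(2j+1)m_j=h^{2j+1}+m_{j+1},\qquad j\ge0.
\end{equation}
Using \eqref{eq:parts} with $j-1$ in place of $j$, we get
\[
c_j=\frac{m_j}{m_0}+\frac{2jm_j}h-h^{2j}.
\]
Since $k\ge1$ on $[0,h]$, we have $m_{j+1}\ge h^{2j+3}/(2j+3)$. So \eqref{eq:parts} yields
\[
m_j\ge\frac{h^{2j+1}}{2j+1}\Big(1+\frac{h^2}{2j+3}\Big).
\]
Since $k$ is decreasing, Chebyshev's integral inequality gives $m_1/m_0\le h^2/3$. By \eqref{eq:parts} with $j=0$, this gives $h/m_0=1-m_1/m_0\ge1-h^2/3$. Altogether,
\[
\frac{c_j}{h^{2j}}\ge\frac1{2j+1}\Big[1-\frac{h^2}3+2j\Big(1+\frac{h^2}{2j+3}\Big)\Big]-1
=\frac{h^2}{2j+1}\Big(\frac{2j}{2j+3}-\frac13\Big)>0.
\]
Thus $B(v,r)$ is increasing in $r$.

\emph{Step 3: comparison of flows.} For $\lambda>0$, define $r(\lambda)$ by $\theta_1(r(\lambda))=e^{-\lambda}$. This function is decreasing. Put $V_\lambda=U_{r(\lambda)}$ and $\lambda_i=-\log\theta_1(r_i)$. Fix $u>0$, and let
\[
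v(\lambda)=V_{\lambda_1+\lambda}(u),\qquad w(\lambda)=V_\lambda^{-1}(v(\lambda)).
\]
Differentiating $V_\lambda(w(\lambda))=v(\lambda)$ and using \eqref{eq:velocity} on both sides, we obtain
\[
V_\lambda'(w)\,w'(\lambda)=\frac{v^2}2\Big[B\big(v,r(\lambda_1+\lambda)\big)-B\big(v,r(\lambda)\big)\Big]\le0,
\]
where the inequality is Step 2. So $w$ is non-increasing. Also $w(\lambda)\le v(\lambda)$, and $v(\lambda)\to V_{\lambda_1}(u)$ as $\lambda\downarrow0$. Hence $w(\lambda_2)\le V_{\lambda_1}(u)$. Applying $V_{\lambda_2}$ gives \eqref{eq:goal}.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:gdp}}\label{app:gdp}
Let $r_1=\sr(\mu,\nu)$, and define $r_2$ by $\theta_1(r_2)=\sG(\sK)$. By \eqref{eq:twopoint}, $\eta_\gamma(\sK)\le\theta_\gamma(r_2)$ for all $\gamma\ge1$. If $r_1=0$ or $r_2=0$, then $\mu\sK=\nu\sK$. If $r_2=\infty$, the inequality is data processing. If $r_1=\infty$, it follows from $\sE_\gamma(\mu\sK\|\nu\sK)\le\eta_\gamma(\sK)$.

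In the remaining case, define $r$ as in Lemma~\ref{lem:key}. Theorem~\ref{thm:exact} and that lemma give
\[
\sE_\gamma(\mu\sK\|\nu\sK)\le F_{\gamma,\sK}(\theta_\gamma(r_1))
\le\theta_\gamma(r_1)\,\theta_{1+(\gamma-1)/\theta_\gamma(r_1)}(r_2)\le\theta_\gamma(r).
\]
The same holds with $\mu$ and $\nu$ exchanged. So $\sG(\mu\sK,\nu\sK)\le\theta_1(r)=\sG(\mu,\nu)\sG(\sK)$.

Distinct point masses have $\sG=1$, which shows that the constant is optimal. Finally, $\theta_1$ is concave with $\theta_1(0)=0$. Hence $\sG(\sK)\theta_1(r_1)\le\theta_1(\sG(\sK)r_1)$, which gives the inequality for $\sr$.\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:compare}}\label{app:compare}
Blackwell's theorem for pairs \cite{Bla} states that $(P',Q')=(P\mathsf T,Q\mathsf T)$ for some kernel $\mathsf T$ if and only if $\sE_\gamma(P'\|Q')\le\sE_\gamma(P\|Q)$ for all $\gamma>0$. Together with \eqref{eq:twopoint} and \eqref{eq:integral}, this gives the first assertion. By data processing, $D_f(\mu\sL\|\nu\sL)\le\eta_f(\sB)D_f(\mu\|\nu)$ whenever $\mu$ and $\nu$ are supported on the same two points.

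The reduction to two points is due to \cite{OP} for countable inputs. We give a proof for general inputs. Subtracting a tangent at $1$, we may assume that $f\ge0$. Let $0<D_f(\mu\|\nu)<\infty$, let $p,q$ be densities of $\mu,\nu$, and put $\Delta=|p-q|$. For $x\in\{p>q\}$ and $x'\in\{p<q\}$, define
\[
\mu_{x,x'}=\frac{p(x)}{\Delta(x)}\delta_x+\frac{p(x')}{\Delta(x')}\delta_{x'},\qquad
\nu_{x,x'}=\frac{q(x)}{\Delta(x)}\delta_x+\frac{q(x')}{\Delta(x')}\delta_{x'}.
\]
Their difference is $\delta_x-\delta_{x'}$, so they have equal mass. Let $\pi=(\mu-\nu)^+\otimes(\mu-\nu)^-/\tv(\mu,\nu)$. Integrating $\mu_{x,x'}$ and $\nu_{x,x'}$ against $\pi$ gives the restrictions of $\mu$ and $\nu$ to $\{p\ne q\}$. On $\{p=q\}$ the two measures agree.

The formula for $D_f$ is jointly convex and positively homogeneous on pairs of finite measures. Therefore
\[
D_f(\mu\sL\|\nu\sL)\le\int D_f(\mu_{x,x'}\sL\|\nu_{x,x'}\sL)\,\dd\pi
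\le\eta_f(\sB)\int D_f(\mu_{x,x'}\|\nu_{x,x'})\,\dd\pi.
\]
The last integral equals $\int_{\{p\ne q\}}qf(p/q)=D_f(\mu\|\nu)$.\hfill$\square$

\subsection{Proofs of Corollary~\ref{cor:dom} and Theorem~\ref{thm:gauss}}\label{app:gauss}
\emph{Corollary~\ref{cor:dom}.} Apply Theorem~\ref{thm:gdp} to each $\sK_t$, and data processing to each relay. This gives
\begin{equation}\label{eq:dominate}
\sr(\mu\sL,\nu\sL)\le r_*\qquad\text{for all }\mu,\nu.
\end{equation}
So Lemma~\ref{lem:compare} applies with $\sB=\sN_{r_*}$, and $\eta_f(\sL)\le\eta_f(\sN_{r_*})$. It also gives $D_\kl(\sL_x\|\sL_{x'})\le r_*^2/2$ for all $x,x'$. By convexity, the mutual information is at most $r_*^2/2$.

For a kernel with countable input alphabet, \cite{OP} shows that
\begin{equation}\label{eq:hell}
\eta_\kl(\sK)\le H^2-\frac{H^4}4,\qquad H^2\coloneqq\sup_{x,x'}\int\big(\sqrt{\dd\sK_x}-\sqrt{\dd\sK_{x'}}\big)^2.
\end{equation}
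Put $h=r_*/2$. For $\sN_{r_*}$ we have $H^2=2-2e^{-h^2/2}$, so $\eta_\kl(\sN_{r_*})\le1-e^{-h^2}$. Next, $\theta_1(2h)^2$ is the standard Gaussian measure of $[-h,h]^2$. Polar coordinates, with $z$ the tangent of the angle, give
\[
\theta_1(2h)^2=\frac4\pi\int_0^1\frac{1-e^{-h^2(1+z^2)/2}}{1+z^2}\,\dd z\ge\frac2\pi\big(1-e^{-h^2}\big),
\]
because the integrand is non-increasing in $z$. This completes the proof of the corollary.

\emph{Theorem~\ref{thm:gauss}(i).} The recursion is Theorem~\ref{thm:exact} with $\eta_\gamma(\sK_t)=\theta_\gamma(r_t)$. Now let $\gamma>1$ and $r_t=r$. By \eqref{eq:deriv},
\[
\theta_{e^\eps}(r)=\int_0^r\varphi\Big(\frac\eps z-\frac z2\Big)\,\dd z.
\]
For $\eps\ge\max\{2,r^2/2\}$ the integrand is increasing in $z$. Restricting the integral to $z\ge r(1-1/\eps)$ for the lower bound, we get
\[
\frac r\eps\,\varphi\Big(\frac{\eps^2}{r(\eps-1)}\Big)\le\theta_{e^\eps}(r)\le r\,\varphi\Big(\frac\eps r-\frac r2\Big).
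\]
Hence $-\log\theta_{e^\eps}(r)=\eps^2/(2r^2)+O(\eps)$ as $\eps\to\infty$.

Let $\ell_n=\log((\gamma-1)/\tau_n)$. Since $\tau_n\le\theta_1(r)^n$, we have $\ell_n\to\infty$. The recursion becomes
\[
\ell_{n+1}=\ell_n-\log\theta_{1+e^{\ell_n}}(r)=\frac{\ell_n^2}{2r^2}+O(\ell_n).
\]
For large $n$, put $q_n=\log(\ell_n/2r^2)$. Then $q_{n+1}=2q_n+e_n$ with $e_n\to0$. So $c=\lim_n2^{-n}q_n$ exists, and
\[
q_n-c2^n=-\sum_{j\ge n}2^{n-j-1}e_j\to0.
\]
Since $q_n\to\infty$, we must have $c>0$. This is the stated asymptotic formula.

\emph{Theorem~\ref{thm:gauss}(ii) and (iii).} The upper bounds follow from \eqref{eq:dominate} and Corollary~\ref{cor:dom}, since $\sG(\sK_t)=\rho_t$. For the lower bounds, use the inputs $\pm\sqrt{dA}\,(1,0,\dots,0)$, and let each relay forward the sign of the first coordinate. The sign of the first coordinate of $Y_n$ is then the output of a BSC with correlation $\prod_t\rho_t$. So the total variation distance reaches $\theta_1(r_*)$, and $\eta_\kl(\sL)\ge\prod_t\rho_t^2$.

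The constant $1$ is optimal because $\eta_\kl\le1$ and $\prod_t\rho_t\to1$ as the noise vanishes. For the constant $\pi/2$, take $n=1$ and $r_1=2h$. Feed $\sN_{2h}$ with the uniform input, and with the input that has mean $s$. The output likelihood ratio is $1+s\tanh(hY)$, where $Y$ is the output under the uniform input. Letting $s\to0$ gives $\eta_\kl(\sL)\ge\mathbb E\tanh^2(hY)$. As $h\to0$, this is asymptotic to $h^2$, while $\rho_1^2\sim2h^2/\pi$.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:rate}}\label{app:rate}
Write $\rho=\eta_\tv(\sK)$ and $\eta^{(n)}=\eta_f^{(n)}(\sK)$. By data processing, $\eta^{(n+m)}\le\eta^{(n)}\eta^{(m)}$. So the limit in \eqref{eq:rate} exists and equals the infimum. The case $\rho=0$ is trivial, and we assume that $\rho>0$.

\emph{Lower bounds.} Given $x,x',S$, let every relay send $x$ when it receives a point of $S$, and $x'$ otherwise. Use only the inputs $x,x'$, and record at the end only whether the output lies in $S$. This yields the $n$th power of the binary channel
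\[
\Pr(1|1)=a\coloneqq\sK(S|x),\qquad\Pr(1|0)=b\coloneqq\sK(S|x').
\]

First choose $a-b>0$ close to $\rho$. For the $n$th power, the two probabilities of the output $1$ are numbers $a_n,b_n$ with $a_n-b_n=w\coloneqq(a-b)^n$. Given its output $Y\in\{0,1\}$, emit $1$ with probability $\frac12+\frac12\big(Y-\frac{a_n+b_n}2\big)$. The result is a BSC with correlation $w/2$. The inputs $\Ber(\frac{1+s}2)$ and $\Ber(\frac12)$ have divergence $g(s)/2$, and their outputs have divergence $g(sw/2)/2$. Hence $\eta^{(n)}\ge M_f(w/2)$. Taking $n$th roots, and then letting $a-b\to\rho$, shows that the limit is at least $\rho^{p_f}$ when $p_f<\infty$.

Next suppose that $\eta_\infty(\sK)>0$. By \eqref{eq:twopoint}, there is a sequence of triples $(x,x',S)$ along which $b\to0$ and $a\to\alpha\ge\eta_\infty(\sK)$. The $n$th powers converge to the channel that maps $\Ber(p)$ to $\Ber(\alpha^np)$. The binary divergence $d_f(p\|q)$ is continuous on $(0,1)^2$. So
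\[
\eta^{(n)}\ge\frac{d_f(\alpha^np\|\alpha^nq)}{d_f(p\|q)}
\]
whenever $p,q\in(0,1)$ and the denominator is positive. For $z\ne1$,
\[
\lim_{q\downarrow0}\frac{d_f(zq\|q)}q=f(z)-(z-1)f'(1),
\]
where $f'(1)$ is the left derivative if $z>1$ and the right derivative if $z<1$. This limit is non-negative by convexity. It is positive for some $z$, because $f$ is not affine. Taking $p=zq$ for such a $z$ and letting $q\downarrow0$ gives $\eta^{(n)}\ge\alpha^n\ge\eta_\infty(\sK)^n$.

If $\rho=1$, we can take $a\to1$ and $b\to0$. Then $\eta_\infty(\sK)=1$, and \eqref{eq:rate} follows.

\emph{Upper bound.} Let $0<\rho<1$. Fix $\kappa\in(\eta_\infty(\sK),1)$, and choose $u\ge1$ with $\eta_{1+u}(\sK)\le\kappa$. Fix a chain $\sL$ of length $n$ and inputs $\mu\ne\nu$, and put $T=\tv(\mu,\nu)$. Let $k(\gamma)$ be the least $k\in\{0,\dots,n-1\}$ with $u\rho^kT\le|\gamma-1|$, and let $k(\gamma)=n$ if there is none. We claim that, for all $\gamma>0$,
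\begin{equation}\label{eq:twophase}
\sE_\gamma(\mu\sL\|\nu\sL)\le\rho^{k(\gamma)}\kappa^{n-k(\gamma)}\sE_\gamma(\mu\|\nu).
\end{equation}
For $\gamma\ge1$, each of the first $k=k(\gamma)$ copies of $\sK$ contracts $\sE_\gamma$ by at least the factor $\rho$. From then on, if $k<n$, the divergence is at most $\rho^kT\le(\gamma-1)/u$. By \eqref{eq:balle}, each later copy contracts it by at least the factor $\eta_{1+u}(\sK)\le\kappa$. For $\gamma<1$, apply the same argument to $\sE_{1/\gamma}(\nu\|\mu)$, and use \eqref{eq:integral} and $1/\gamma-1\ge1-\gamma$. This proves \eqref{eq:twophase}.

The definition of $\sE_\gamma$ gives $T-|\gamma-1|\le\sE_\gamma(\mu\|\nu)\le T$. Taylor's formula gives
\[
g(s)=\int(s-|\gamma-1|)^+f''(\dd\gamma),\qquad0<s<1.
\]
Together with \eqref{eq:integral}, these imply
\begin{equation}\label{eq:gbounds}
D_f(\mu\|\nu)\ge g(T/2),\qquad f''\big(\{\gamma:|\gamma-1|<s\}\big)\le\frac{g(2s)}s\quad\text{for }0<s<\tfrac12.
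\end{equation}

Choose $k_0$ with $4u\rho^{k_0}\le1$, let $n>k_0$, and integrate \eqref{eq:twophase} against $f''$. The set $\{k(\gamma)\le k_0\}$ contributes at most $\kappa^{n-k_0}D_f(\mu\|\nu)$. For $k>k_0$, the set $\{k(\gamma)=k\}$ is contained in $\{|\gamma-1|<s_k\}$, where $s_k=u\rho^{k-1}T\le1/4$. By \eqref{eq:gbounds}, it contributes at most
\[
\rho^k\kappa^{n-k}T\,\frac{g(2s_k)}{s_k}\le\kappa^{n-k}g\Big(4u\rho^{k-1}\cdot\frac T2\Big)
\le\kappa^{n-k}M_f(4u\rho^{k-1})\,D_f(\mu\|\nu).
\]
Therefore
\[
\eta^{(n)}\le\kappa^{n-k_0}+\sum_{k=k_0+1}^n\kappa^{n-k}M_f(4u\rho^{k-1}).
\]
By the definition of $p_f$, we have $M_f(4u\rho^{k-1})^{1/k}\to\rho^{p_f}$. So the limit in \eqref{eq:rate} is at most $\max\{\kappa,\rho^{p_f}\}$. Letting $\kappa\downarrow\eta_\infty(\sK)$ proves \eqref{eq:rate}.

\emph{Finite alphabets.} Let $\sK:\D\to\P(\W)$ with $\D,\W$ finite. Put $\kappa=\eta_\infty(\sK)$ and $\Lambda=\max\{\rho^2,\kappa\}$. We already know that $\eta_\kl^{(n)}\ge\Lambda^n$. For the upper bound we may assume that $0<\rho<1$. If $u\ge1$ exceeds all finite likelihood ratios of $\sK$, then $\eta_{1+u}(\sK)=\kappa$. So \eqref{eq:twophase} holds with this $\kappa$, where $0^0=1$.

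Apply it to distinct point masses, for which $T=1$, and write $P=\sL_x$ and $Q=\sL_{x'}$. For $0<s\le\frac12$, the index $k=k(1+s)$ is at least $1$, so $s<u\rho^{k-1}$. Thus
\[
s\,\sE_{1+s}(P\|Q)\le\frac u\rho\,\rho^{2k}\kappa^{n-k}\le\frac u\rho\Lambda^n.
\]
If $P(y)>Q(y)$, take $s=(P(y)-Q(y))/(2P(y))$. The event $\{y\}$ gives $\sE_{1+s}(P\|Q)\ge(P(y)-Q(y))/2$. Hence
\[
\big(\sqrt{P(y)}-\sqrt{Q(y)}\big)^2\le\frac{(P(y)-Q(y))^2}{P(y)}\le4s\,\sE_{1+s}(P\|Q)\le\frac{4u}\rho\Lambda^n.
\]
The case $P(y)<Q(y)$ is symmetric. Summing over $y$ and using \eqref{eq:hell}, we get $\eta_\kl^{(n)}\le4u|\W|\Lambda^n/\rho$.

Finally, for any input $X\sim P_X$ of $\sL$ with output $Y$,
\[
I(X;Y)=\sum_xP_X(x)D_\kl(\delta_x\sL\|P_X\sL)\le\eta_\kl(\sL)\log|\D|.
\]
For the lower bound on capacity, use the binary chains above with uniform input. The choice $a-b=\rho$ gives $I\ge\rho^{2n}/2$ by Pinsker's inequality. The choice $(a,b)=(\kappa,0)$ gives $I\ge-\frac12\log(1-\kappa^n/2)\ge\kappa^n/4$, by keeping only the term of the input $0$.\hfill$\square$

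\subsection{Proof of Theorem~\ref{thm:ldp}}\label{app:ldp}
\emph{The extremal cascade.} The kernel $\sK^\star$ is a mixture that gives weight $1-\delta$ to an $(\eps,0)$-LDP kernel. So it is $(\eps,\delta)$-LDP. Run it $n$ times from $(\pm1,0)$. The final counter $J$ is the number of consecutive noiseless steps at the end, so $\Pr(J\ge j)=\delta^j$. An unconditioned step acts on the sign as a BSC with correlation $\rho$. Given $J=j<n$, the total correlation is therefore $\rho^{n-1-j}\beta$. So the cascade is $\sB^{(n)}$.

Given $J\ge j$, the total correlation is $\rho^{n-j}$. Put $s=\gamma-1\geq0$. Testing the event that $J\ge j$ and the sign is $+1$, we get
\begin{equation}\label{eq:Blower}
\sE_\gamma(\sB^{(n)}_+\|\sB^{(n)}_-)\ge\delta^j\Big[\rho^{n-j}-\frac s2\big(1-\rho^{n-j}\big)\Big],\qquad0\le j\le n.
\end{equation}
By symmetry, the divergence is the same in the other order.

\emph{The upper bound.} Let $\sK$ be $(\eps,\delta)$-LDP, and put $a=\sK(S|x)$ and $b=\sK(S|x')$. Adding $a\le e^\eps b+\delta$ and $1-b\le e^\eps(1-a)+\delta$ gives $a-b\le\rho$. So $\eta_1(\sK)\le\rho$ and $\eta_{e^\eps}(\sK)\le\delta$. By \eqref{eq:twopoint}, $\eta_\gamma(\sK)$ is convex and non-increasing in $\gamma\geq1$. The line $u\mapsto\rho-(1-\rho)u/2$ takes the value $\delta$ at $u=e^\eps-1$. Hence
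\[
\eta_{1+u}(\sK)\le\max\Big\{\delta,\ \rho-\frac{(1-\rho)u}2\Big\},\qquad u\ge0.
\]
This recovers the one-step bound of \cite[Theorem 1]{NGH2}:
\[
F_{\gamma,\sK}\le\max\{\ell_0,\ell_1\},\qquad\ell_0(\tau)=\delta\tau,\qquad\ell_1(\tau)=\rho\tau-\frac{(1-\rho)s}2.
\]
The maps $\ell_0,\ell_1$ are non-decreasing on $\R$, and $\ell_1\circ\ell_0\le\ell_0\circ\ell_1$. So every composition of $n$ of them is at most $\ell_0^{\,j}\circ\ell_1^{\,n-j}$ for some $j$. By Theorem~\ref{thm:exact}, every product $\sL$ of $n$ $(\eps,\delta)$-LDP kernels satisfies
\[
\eta_\gamma(\sL)\le\max_j\ell_0^{\,j}\circ\ell_1^{\,n-j}(1)=\max_j\delta^j\Big[\rho^{n-j}-\frac s2\big(1-\rho^{n-j}\big)\Big].
\]
Together with \eqref{eq:Blower}, this proves \eqref{eq:ldpgamma} and verifies the hypothesis of Lemma~\ref{lem:compare} for $\sB^{(n)}$. That lemma gives the assertions about $\mathsf T$ and $\eta_f$.

It remains to compute $\eta_\kl(\sB^{(n)})$. The variable $J$ is released and is independent of the input. So the output KL-divergence is the average over $J$ of the output divergences of the BSCs. A BSC with correlation $w$ has coefficient $w^2$, and inputs near the uniform distribution approach this value for all $w$ at once. Hence $\eta_\kl(\sB^{(n)})$ is the mean squared correlation, which is \eqref{eq:ldpkl}.\hfill$\square$

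\subsection{Proof of Theorem~\ref{thm:online}}\label{app:online}
Let $\sK_t$ and $\sK'_t$ be the kernels of step $t$ in the two runs. By \eqref{eq:twopoint} and data processing,
\[
\eta_\gamma(\sK_t)\le\theta_\gamma(D_t/\sigma_t),\qquad\sG(\sK_t)\le\theta_1(D_t/\sigma_t).
\]
By joint convexity of $\sE_\gamma$ and data processing, every distribution $\nu$ satisfies
\begin{equation}\label{eq:onestep}
\sr(\nu\sK_t,\nu\sK_t')\le\psi_t/\sigma_t.
\end{equation}

For (i), apply \eqref{eq:onestep} at step $i$, and Theorems~\ref{thm:exact} and~\ref{thm:gdp} at the later steps. To attain the first bound, take $\W=\R^d$ and a unit vector $e$. Let $\Psi_i\equiv\psi_ie$ and $\Psi'_i\equiv0$. For $t>i$, let $\Psi_t$ equal $D_te$ on the positive set of a Hahn decomposition for $\mu_t-e^\eps\mu_t'$, and $0$ elsewhere. Here $\mu_t,\mu_t'$ are the two laws of $W_t$. The computation in Appendix~\ref{app:exact} gives equality at every step. With $\eps=0$, the same rules attain the second bound, because $\sG\ge\tv$.

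For (ii), recall from \cite[Corollary 2.13]{DRS} that $\sr(\mu,\nu)\le r$ if and only if $\sQ^{-1}(\mu(S))\ge\sQ^{-1}(\nu(S))-r$ for every event $S$. So $\sr$ satisfies the triangle inequality. Theorem~\ref{thm:gdp} and \eqref{eq:onestep} now give
\[
\sr(\mu_{t+1},\mu'_{t+1})\le\sr(\mu_t\sK_t,\mu_t'\sK_t)+\sr(\mu_t'\sK_t,\mu_t'\sK_t')
\le\theta_1\Big(\frac{D_t}{\sigma_t}\Big)\,\sr(\mu_t,\mu_t')+\frac{\psi_t}{\sigma_t}.
\]
Iterating from $\sr(\mu_1,\mu_1')=0$ completes the proof.\hfill$\square$

\end{document}
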